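# A Mirror Theorem for Spherical Stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the toric mirror theorem of Coates–Corti–Iritani–Tseng from tori to arbitrary connected reductive groups. For every smooth semi-projective spherical Deligne–Mumford stack $X$ we construct a point on Givental's Lagrangian cone and compute it along the closed orbits. No positivity is assumed, and $X$ need not be toroidal. In minimal rank, which includes toric stacks, horospherical stacks and embeddings of reductive groups, the formula gives the whole $I$-function.

## 1. Introduction

Coates, Corti, Iritani and Tseng [CCIT15], generalizing Givental [Gi], showed that an explicit hypergeometric series lies on the Lagrangian cone of any semi-projective toric Deligne–Mumford stack. When the torus is replaced by a connected reductive group $G$, toric varieties become spherical varieties. We prove the corresponding mirror theorem, Theorem 6 below. Roughly speaking, the toric $I$-function acquires two new factors: the $J$-function of a flag variety $G/P$, and an exponential recording certain colors. When a color contains a closed orbit, the coefficients must also be interpolated to non-integral degrees. The toric theorem is the case where $G$ is a torus.

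The result is complete in minimal rank. In general we construct the point on all of $X$, but give a formula only along the closed orbits; see Remark 8.

The toric theorem has been extended to GIT quotients of affine local complete intersections [CCK, Zh], to non-convex toric complete intersections [Wa1], and to toric, projective and flag bundles [Bro, JTY, IK, Ko, CK]. Among spherical targets, [JTY] covers the toroidal horospherical stacks. Flag varieties are treated in [Kim, Bra], and horospherical manifolds of Picard rank one in [GPPS]. A general spherical variety comes with none of these presentations: its Cox ring need not be a complete intersection, and its invariant curves need not be isolated.

Our proof builds compatible points on the cones of all strata of a normal crossings divisor. On a toroidal stack, a degree count then identifies the points on the closed strata. A blow-down theorem gives the general case. Localization on the deformation to the normal cone was used for quantum Lefschetz problems by Fan–Lee [FL] and Wang [Wa2], and the recursion argument is that of Givental and Brown [Bro]. The blow-down step is modelled on the Fourier transforms of Iritani [Ir] and Iritani–Koto [IK]. We use the toric theorem itself for a few simple fibres.

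Sections 2–4 fix notation for Gromov–Witten theory, spherical stacks and extended degrees. Section 5 states the mirror theorem. Section 6 treats divisors and blow-ups, and Section 7 completes the proof.

## 2. Gromov–Witten Theory

### 2.1. The Lagrangian Cone

Let $X$ be a smooth separated Deligne–Mumford quotient stack with an action of a torus $T$. We assume that $X$ is *semi-projective*: its coarse space is projective over an affine variety which a one-parameter subgroup of $T$ contracts to a point. Evaluation maps are then proper. The even equivariant cohomology $H_T(IX)$ of the inertia stack is free over $H_T(\mathrm{pt})$, so classes are determined by their restrictions to the fixed locus. Components of $IX$ are called sectors.

We halve cohomological degrees and put $\deg z=1$. Let $\mathcal H_X$ consist of the finite sums of homogeneous elements of $H_T(IX)(\!(z^{-1})\!)$, and let $[f]_+$ denote the polynomial part of $f$.

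A *coefficient ring* is an Artinian local $\mathbb C$-algebra $(\Lambda,\mathfrak m)$ with elements $Q^d$, multiplicative in the effective class $d$, almost all zero, and lying in $\mathfrak m$ for $d\ne0$. We also allow inverse limits of such rings. The cone $\mathcal L_X(\Lambda)$ consists of the series
$$
f=z+\mathbf t(z)+\sum_{k,d}\frac{Q^d}{k!}(\mathrm{inv}\circ\mathrm{ev}_0)_*\left(\frac{\prod_{j=1}^k\mathrm{ev}_j^*\mathbf t(-\bar\psi_j)}{z-\bar\psi_0}\cap[\overline{\mathcal M}_{0,k+1}(X,d)]^w\right)
$$
with $\mathbf t\in H_T(IX)[z]\otimes\mathfrak m$. This is the cone of [CCIT15, §2] with the sign of $z$ reversed. A point is determined by its polynomial part. Moreover:

$(*)$ If two points agree modulo an ideal $\mathfrak a$, their difference is polynomial in $z$ modulo $\mathfrak m\mathfrak a$.

Let $L$ be a line bundle with first Chern class $u$. Suppose that $\Lambda$ is $\mathbb Q$-graded, with $Q^d$ of weight $L\cdot d$, and write $f_n$ for the part of $f$ of weight $n$. We call $f$ *adapted* to $L$ if $f_n$ is supported on sectors where $L$ has age $\langle -n\rangle$. By orbifold Riemann–Roch, a point of the cone is adapted if its polynomial part is.

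Put $\nabla f_n=(u+nz)f_n$. The tangent space $\mathcal T_f$ to the cone at $f$ satisfies
$$
f\in z\mathcal T_f,\qquad z\mathcal T_f\subset\mathcal T_f,\qquad \nabla\mathcal T_f\subset\mathcal T_f. \tag{1}
$$
In particular $e^{t/z}$ and $e^{t\nabla/z}$ preserve the cone.

### 2.2. Hypergeometric Modification

For $n\in\mathbb Q$ set
$$
\Phi_n(u)=\frac{\prod_{a\le0,\ a\equiv n}(u+az)}{\prod_{a\le n,\ a\equiv n}(u+az)},\qquad
\Phi'_n(u)=\prod_{n<a<0,\ a\equiv n}(u+az),
$$
with congruences modulo $\mathbb Z$. The degree of $\Phi_n(u)$ is $-\lceil n\rceil$. For integers $n$, $\Phi_n(0)$ is $1/(n!z^n)$ if $n\geq0$ and zero otherwise.

We use (1) and the quantum Riemann–Roch theorem [CG, Ts] equivariantly. Their proofs consist of identities between classes on moduli spaces, and apply unchanged when the evaluation maps are proper. In the next lemma we work modulo a power of $H_T^{>0}(\mathrm{pt})$, so that classes of positive degree are nilpotent.

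**Lemma 1** (cf. [CCIT09, §4]). *Let $f\in\mathcal L_X(\Lambda)$ be adapted to $L$, and let a second torus scale $L$ with weight $\chi\neq0$. The expansion of $\sum_n\Phi_n(u+\chi)f_n$ at $z=0$ lies on the cone twisted by $L$ and the inverse equivariant Euler class.*

*Proof.* Write $e^{s(x)}=(\chi+x)^{-1}$, and regard the Taylor coefficients of $s$ as formal variables. Let $\Theta$ be the Bernoulli series with $\Theta(x)-\Theta(x-z)=s(x)$. Tseng's theorem says that the operator equal to $e^{-\Theta(u-\theta z)}$ on sectors of age $\theta$ carries $\mathcal L_X$ to the twisted cone. To each order in $s$, $z\Theta$ is polynomial in $x$ and $z$. Hence $e^{\Theta(\nabla)}$ preserves $\mathcal L_X$, by (1). The composite of the two operators multiplies $f_n$ by $\Phi_n(u+\chi)$. ∎

## 3. Spherical Deligne–Mumford Stacks

We refer to [Ti, Lu, Br07] for the theory of spherical varieties.

### 3.1. Basics

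Fix a connected reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$.

**Definition 2.** A *spherical stack* is a separated Deligne–Mumford stack $X=[V/K]$, where $V$ is a smooth spherical $G$-variety and $K$ is a diagonalizable group acting through a homomorphism to the centre of $G$. We always assume that $X$ is semi-projective, with a central contracting subgroup.

Semi-projective toric stacks are examples, with $G=T$. Smooth projective spherical varieties are examples with $K=1$. The $T$-fixed points of $X$ are finite in number, and its closed orbits are complete.

The set of $B$-stable prime divisors is $A=\Delta\sqcup\partial$. The divisors $D_i$, $i\in\partial$, are $G$-stable, with equivariant classes $u_i$. The elements $D\in\Delta$ are the *colors*. Let $M$ be the lattice of weights of $B$-semi-invariant rational functions on $X$. Order of vanishing along $a\in A$ defines $\rho_a\in M^*$, and
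$$
H_2(X,\mathbb Q)=\Big\{\lambda\in\mathbb Q^A:\sum\lambda_a\rho_a=0\Big\}.
$$

The spherical closure of the open orbit defines an equivariant rational map from $X$ to a wonderful variety $Y$ with the same colors. Write $G/P$ for the closed orbit of $Y$. The boundary divisors $Y_\gamma$ are indexed by the set $\Gamma\subset M$ of spherical roots, which are linearly independent and have pairwise non-positive inner products.

A color has *type a* (resp. *2a*) if it is moved by the minimal parabolic subgroup of a simple root $\alpha$ with $\alpha\in\Gamma$ (resp. $2\alpha\in\Gamma$). Put
$$
m_D=\begin{cases}1&\text{in type }a,\\2&\text{in type }2a,\\0&\text{otherwise.}\end{cases}
$$
By [Br97, Proposition 4.1],
$$
-K_X=\sum_{a\in A}\kappa_a\,a, \tag{2}
$$
where $\kappa_a=1$ for $a\in\partial$ and for colors of types $a$ and $2a$, and $\kappa_a\ge2$ for the other colors.

### 3.2. Toroidal Stacks

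We call $X$ *toroidal* if no color contains an orbit, or equivalently if $X\to Y$ is a morphism. The colors are then pull-backs of globally generated divisors on $Y$, and $Y_\gamma$ pulls back to $-\sum_i\gamma(\rho_i)D_i$. The $D_i$ have simple normal crossings. The orbit closures are the strata $X_\sigma=\bigcap_{i\in\sigma}D_i$, indexed by the cones of a simplicial fan $\Sigma$ with rays $\rho_i$.

The support $|\Sigma|$ is full-dimensional. It is defined by the inequalities $\gamma\le0$ for $\gamma\in\Gamma$, and $\chi\ge0$ for the highest weights $\chi$ of $H^0(X,\mathcal O)$.

**Lemma 3.** *Let $X$ be toroidal.*

(a) *If $\sigma$ is top-dimensional, $X_\sigma$ is a product of root gerbes over $G/P$.*

(b) *If $\tau$ is a common facet of two top-dimensional cones, $X_\tau$ is a bundle over $G/P$ whose fibre $R$ is a complete one-dimensional toric stack.*

(c) *Suppose that $\gamma\in\Gamma$ is $\alpha$ or $2\alpha$. Then $\gamma$ vanishes on a facet $\tau=\sigma\setminus\{j\}$ of some top-dimensional cone. The stratum $X_\tau$ is a bundle over a flag variety, with fibre*
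$$R=[\{(v,x):q(v)=x^b\}/K_R],\qquad b=-\gamma(\rho_j),$$
*and $K_R$ diagonalizable. Here $v\in(\mathbb C^2\setminus0)^2$ and $q=\det$ if $\gamma=\alpha$, while $v\in\mathbb C^3\setminus0$ and $q$ is a non-degenerate quadratic form if $\gamma=2\alpha$. The colors moved by $\alpha$ restrict to the hyperplane classes, and the others have degree zero on $R$.*

*In (b) and (c), a curve in $X_\tau$ not contained in a fibre has $\sum_D\kappa_D(D\cdot d)\ge2$.*

*Proof.* In (a) and (b) no spherical root vanishes on the cone. The stratum of $V$ is therefore of the form $G\times_P(\text{toric variety})$, and both claims follow.

Suppose in (c) that $\gamma=0$ is not a facet of $|\Sigma|$. Then $-\gamma=\chi-\sum_{\gamma'\ne\gamma}c_{\gamma'}\gamma'$, with $\chi$ dominant and $c_{\gamma'}\geq0$. Pairing with $\alpha^\vee$ gives a contradiction.

The stratum $X_\tau$ maps to $\bigcap_{\gamma'\neq\gamma}Y_{\gamma'}$ with finite fibres. This wonderful variety of rank one is parabolically induced from $R_0=\mathbb P^1\times\mathbb P^1$ or $\mathbb P^2$, with boundary $\{q=0\}$ and colors as stated [Lu, §3]. By homogeneity, $R$ is proper and étale over the $b$th root stack of $R_0$ along $\{q=0\}$. The fibres are connected: the complement of the diagonal is simply connected, and a double cover of the complement of the conic would put $\alpha$ in the weight lattice of $V$, where $2\alpha$ is primitive. Thus $R$ is a gerbe over the root stack. It is a product of root gerbes, because characters of its band extend to $K$. The Picard group of the root stack is generated by the hyperplane classes and the root divisor, so $R$ has the stated form.

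Finally, by adjunction and (2), $\sum\kappa_DD$ restricts to the corresponding sum over the colors of $X_\tau$. These are nef. They include the pull-backs of the Schubert divisors of the base, each with coefficient at least 2. ∎

### 3.3. Resolutions

**Lemma 4.** *There is a sequence of blow-ups $X_k\to\dots\to X_0=X$ with $X_k$ toroidal. Each centre is smooth, irreducible and $G$-stable, has codimension at least 2, and has simple normal crossings with the earlier exceptional divisors. No centre is a component of an intersection of these divisors.*

*Proof.* Apply functorial order reduction [Kol, Theorem 3.68] repeatedly to the base ideal of $V\dashrightarrow Y$. Each centre $Z$ lies in the current indeterminacy locus, and hence in a color. In a smooth spherical variety, the number of $B$-stable prime divisors containing $Z$ equals the drop in rank, which is at most $\operatorname{codim}Z$. So fewer than $\operatorname{codim}Z$ of the $G$-stable divisors contain $Z$. ∎

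## 4. Extended Degrees

A *twisted arc* is a representable map $s:[\operatorname{Spec}\mathbb C[\![t]\!]/\mu_l]\to X$ whose generic point lies in the open orbit. It lifts to each $X_j$. We always translate it by a general element of $G$. Let $\operatorname{ord}_s(a)$ be $1/l$ times the order of $s^*a$, and let $\operatorname{age}_s(L)$ be the age of $s^*L$. Elements of the set $N_\Sigma$ of [CCIT15] correspond to twisted arcs in a toric stack.

Fix a finite set $S$ of twisted arcs. An *extended degree* $\lambda$ consists of $d\in H_2(X,\mathbb Q)$ and integers $\lambda_s$, $s\in S$. Its other coordinates are
$$
\lambda_a=a\cdot d-\sum_s\lambda_s\operatorname{ord}_s(a),\qquad a\in A.
$$
Let $r$ be a common multiple of the orders of the stabilizers. Let $\Omega_X$ be the monoid of extended degrees with $d\in\overline{\mathrm{NE}}(X)$, $\lambda_s\ge0$ and $r\lambda_a\in\mathbb Z$. Let $\Lambda_X=\mathbb C[\![\Omega_X]\!]$, with monomials $Q^\lambda$. Put $\kappa_s=1$, $u_s=0$ and $\kappa(\lambda)=\sum_{a\in A\sqcup S}\kappa_a\lambda_a$.

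Let $\mathbf 1_\lambda$ be the fundamental class of the union of those sectors on which every line bundle satisfies
$$
\operatorname{age}(L)\equiv\sum_s\lambda_s\operatorname{age}_s(L)-L\cdot d .
$$
Stabilizers embed in $K$, so at most one element of each stabilizer meets this condition.

If $\widetilde X\to X$ is a blow-up with exceptional divisor $E$, we identify extended degrees of $X$ with those of $\widetilde X$ having $\lambda_E=0$. We write $\ell$ for the class of a line in a fibre of $E$.

Suppose that $X$ is toroidal and that $\sigma$ is top-dimensional. The coordinates $\lambda_a$, $a\notin\sigma$, determine $\lambda$ freely. Let $\varepsilon_{\sigma,a}$ be the dual basis, and $\Omega_\sigma$ the monoid it generates. Every ample class is a non-negative combination of the divisors $a\notin\sigma$, so $\Omega_\sigma\subset\Omega_X$.

## 5. Spherical Mirror Theorem

Let $z\sum_dQ^dJ_d$ be the equivariant small $J$-function of $G/P$ at the origin. Define classes $F_e$ on $G/P$, for $e\in\mathbb N^\Delta$, by
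$$
\sum_eF_e\,q^e=\exp\Big(\frac1z\sum_{D\in\Delta}m_Dq_D\Big)\sum_dJ_d\prod_{D\in\Delta}q_D^{D\cdot d}.
$$

**Definition 5.** Let $p$ be a $T$-fixed point in a closed orbit of $X$. If $X$ is toroidal and $p\in X_\sigma$, put
$$
I_\lambda(p)=z\,F_{(\lambda_D)_{D\in\Delta}}(p)\prod_{i\in\partial\sqcup S}\Phi_{\lambda_i}(u_i(p)) \tag{3}
$$
for $\lambda\in\Omega_\sigma$, and $I_\lambda(p)=0$ otherwise.

In general, fix a resolution as in Lemma 4 and descend one blow-up $\widetilde X\to X$ at a time. Let $Z$ be the centre.

- If $p\notin Z$, put $I_\lambda(p)=\widetilde I_\lambda(p)$.
- If $p\in Z$ and $\mathbf 1_\lambda$ vanishes at $p$, put $I_\lambda(p)=0$.
- Otherwise let $w_i$ be the weights of the normal space to $Z$ at $p$, and $\theta_i$ their ages on $\mathbf 1_\lambda$. Choose a fixed point $\tilde p$ over $p$ in a closed orbit. It is a weight line, with weight $w$ and age $\theta$. Then $I_\lambda(p)$ is the value at $c=w/z$ of the rational function of $c$ which equals
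$$
\frac{\widetilde I_{\lambda+c\ell}(\tilde p)}{\Phi_{-c}(w)\prod_i\Phi_{c-\theta_i}(w_i-w)} \tag{4}
$$
for all $c>0$ with $c\equiv\theta$.

**Theorem 6** (Spherical Mirror Theorem). *Let $X$ be a semi-projective spherical stack and $S$ a finite set of twisted arcs. The rational functions in Definition 5 exist, and their values at $c=w/z$ are finite and independent of $\tilde p$. There is a point $I^S_X\in\mathcal L_X(\Lambda_X)$ such that*
$$
I_X^S\big|_p=\sum_\lambda Q^\lambda I_\lambda(p)\,\mathbf 1_\lambda
$$
*at every $T$-fixed point $p$ of every closed orbit. The coefficient of $Q^\lambda$ in $I_X^S$ is a non-localized class of Chen–Ruan degree $1-\kappa(\lambda)$.*

In particular $I^S_X$ has a non-equivariant limit. We say that $X$ has *minimal rank* if all $T$-fixed points of $Y$ lie in $G/P$; see [Re]. This holds for horospherical stacks and for equivariant embeddings of reductive groups.

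**Corollary 7.** *If $X$ has minimal rank, Definition 5 specifies a class at every $T$-fixed point of $X$, and this class lies on $\mathcal L_X$.*

*Proof.* A fixed point of $X$ lifts to a fixed point of $X_k$, which maps to $G/P$. Its orbit is fibred over $G/P$, and $T$ acts transitively on the fibre through it. The orbit is therefore complete, and so is its image in $X$. ∎

For $G=T$ we have $\Delta=\varnothing$ and $F=1$. Restoring the parameters $t_i$ by the divisor equation gives [CCIT15, Theorem 31]. For a group embedding, $G/P$ is a product of two full flag varieties and $F_e=\sum_{d+d'=e}J_d\boxtimes J_{d'}$, where $J_d$ is determined by the quantum Toda lattice [Kim].

**Remark 8.** Outside minimal rank we do not obtain a formula at the fixed points in non-closed orbits. A general point of the cone is not determined by its values on closed orbits. For example, let $SO_{2m+1}$ act on the quadric of dimension $2m\ge4$. The reflection fixing the closed orbit preserves the cone and acts on it non-trivially.

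**Example 9.** Regard $\mathrm{Gr}(2,4)$ as an embedding of $GL_2$, and let $p$ be the zero matrix. Let $w_1,\dots,w_4$ be the tangent weights at $p$, and $\delta$ the weight of the determinant. Blowing up $p$ and the opposite point gives a toroidal variety. Here $G/P$ is a quadric surface, so
$$F_e(\tilde p)=\Phi_{2e}(\delta-2w)^{-1}\prod_i\Phi_e(w_i-w).$$
In degree $d$, formula (3) gives $zF_{d+c}\,\Phi_{d+2c}(\delta-2w)\Phi_d(0)\Phi_{-c}(w)$ for the numerator of (4). Interpolation yields
$$
I_d(p)=z\,\Phi_d(0)\Phi_d(\delta)\Phi_{2d}(\delta)^{-1}\prod_i\Phi_d(w_i),
$$
which is the known $J$-function of the four-dimensional quadric.

## 6. Lagrangian Cones, Divisors and Blow-Ups

### 6.1. One Divisor

Let $X$ be as in Section 2, and let $\iota:D\to X$ be a smooth invariant divisor with class $u$. A sector on which $\mathcal O(D)$ has non-zero age lies in $D$. The other sectors meet $D$ transversally.

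Grade $\Lambda$ so that $Q^d$ has weight $D\cdot d$. Adapted elements $f\in\mathcal H_X\otimes\Lambda$ and $g\in\mathcal H_D\otimes\Lambda$ are *matched* if
$$
\iota^*f_n=\Phi_n(u)g_n\quad(n\ge0),\qquad f_n=\iota_*\big(\Phi'_n(u)g_n\big)\quad(n<0). \tag{5}
$$
The first equation then holds for all $n$.

**Proposition 10.** *Let $\Lambda$ be Artinian, and let $\mathfrak a\subset\mathfrak m$ be a one-dimensional ideal of weight $n_0$. Suppose that $f$ and $g$ are matched and lie on $\mathcal L_X$ and $\mathcal L_D$ modulo $\mathfrak a$.*

(a) *If $n_0\ge0$ and $f\in\mathcal L_X$, then $g\in\mathcal L_D$.*

(b) *If $n_0<0$ and $g\in\mathcal L_D$, then $f\in\mathcal L_X$.*

*Proof.* It suffices to work modulo each power of $H_T^{>0}(\mathrm{pt})$, so $f$ and $g$ are Laurent polynomials in $z$. Let $o_f$ be $f$ minus the point of the cone with the same polynomial part, and define $o_g$ likewise. Both are adapted, have coefficients in $\mathfrak a$, and contain only negative powers of $z$.

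Let $W=\mathrm{Bl}_{D\times0}(X\times\mathbb C)$, with $\mathbb C^\times$ scaling $\mathbb C$ with weight $\xi$. Put $w=\xi-u$. There are two fixed loci:

- the proper transform $X$ of $X\times0$, with normal class $w$;
- a copy of $D$, with normal classes $-w$ and $\xi$.

They are joined by the fibres of the exceptional $\mathbb P^1$-bundle. By Mayer–Vietoris, classes on $IX$ and $ID$ that are polynomial in $\xi$ come from $IW$ exactly when they agree modulo $w$ on the age-zero sectors of $ID$.

Give a curve in $W$ the Novikov variable $Q^dy^e$, where $d$ is its projection to $X$ and $e$ is its degree on the fixed divisor $X$. We use the coefficient ring $\sum_k\mathfrak m^ky^{-Ck}\mathbb C[\![y^{1/r}]\!]$, with $C$ large and $r$ sufficiently divisible. Define
$$
h^X=\sum_{n+e\in\mathbb N}y^e\binom{u/z+n}{n+e}\Phi_e(w)f_n,\qquad
h^D=\sum_{n,\ e\in\mathbb N}y^e\binom{\xi/z}{e}\Phi_{n+e}(-w)g_n .
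$$
By (5), the coefficients satisfy
$$
\begin{aligned}
\iota^*h^X_{n,e}&=g_n\,\Phi_{n+e}(0)\,\Phi_e(w)\,\Phi_{-e}(u)&&(n+e\in\mathbb Z),\\
h^D_{n,e}&=g_n\,\Phi_{n+e}(-w)\,\Phi_e(0)\,\Phi_{-e}(\xi)&&(e\in\mathbb Z),\\
h^X_{n,e}&=\iota_*\big(g_n\,\Phi_{n+e}(0)\,\Phi_e(w)\,\Phi'_{-e}(u)\big)&&(n+e\in\mathbb Z,\ e>0).
\end{aligned}\tag{6}
$$
The first two lines agree at $w=0$. The expansions at $z=\infty$ therefore define a non-localized class $h$ on $IW$.

*Step 1: the recursion.* Apply virtual localization to a point $h'$ of $\mathcal L_W$, and separate the graphs according to whether the output marking lies on an edge or on a vertex, as in [CCIT15, §6]. The graphs of the first kind contribute
$$
\sum_cy^c\,\iota_*\frac{C_c(w)\,h'^D(-w/c)}{z+w/c}\quad\text{to }h'^X,\qquad
\sum_cy^c\,\frac{\xi\,C_c(-w)\,(\iota^*h'^X)(w/c)}{z-w/c}\quad\text{to }h'^D. \tag{7}
$$
Here $c>0$ is the degree of the edge. On a sector where $\mathcal O(D)$ has age $\theta$, we have $c\equiv\theta$ in the first sum and $c\equiv-\theta$ in the second. With $j$ ranging over integers,
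$$
C_c(v)=\frac1c\,\frac{\prod_{0<j<c}(\xi-jw/c)}{\prod_{0<j<c}(jv/c)\prod_{0<j\le c}(-jv/c)} .
$$
The factor $1/c$ accounts for automorphisms of the edge. The numerator is $H^1$ of the normal bundle of the exceptional divisor. The denominator is the moving part of $H^0$ of its relative tangent bundle, with sections vanishing at the marking.

The graphs of the second kind are polynomial in $z^{-1}$. They make the expansion at $z=0$ a point of the cone twisted by the normal bundle. Thus $h'$ has two properties:

(R) After subtracting (7), its only poles are at $z=0$ and $z=\infty$.

(V) Its expansions at $z=0$ lie on the twisted cones.

By induction on powers of the maximal ideal, using $(*)$ for the twisted cones, these properties determine $h'$ from its polynomial part.

*Step 2: $h$ satisfies* (R). At $v=-cz$, and for $m\in\mathbb Z$, we have
$$
(z+v/c)\,\Phi_{m+c}(v)=\frac{\Phi_m(0)}{c\prod_{0<j<c}(-jz)},\qquad
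\Phi_m(0)=\frac{\Phi_{m-c}(-v)}{\prod_{0<j\le c}(jz)} .
$$
Apply these to the first two $\Phi$-factors in (6), with $v=w$ for $h^X$ and $v=-w$ for $h^D$. The third factors become, respectively,
$$
\Phi'_{-e}(u)=\Phi_{c-e}(\xi)\prod_{0<j<c}(\xi-jw/c),\qquad
\Phi_{-e}(\xi)=\xi\,\Phi_{c-e}(u)\prod_{0<j<c}(\xi-jw/c).
$$
The products are the numerators in (7), formed with the coefficients of index $(n,e-c)$.

*Step 3: the property* (V). The series $h^X$ is the hypergeometric modification, for $\mathcal O(-D)$, of $\sum_n(1+y)^{u/z+n}y^{-n}f_n$. The series $h^D$ is the modification, for $\mathcal O(D)$ and the grading $n+e$, of $(1+y)^{\xi/z}g$. Twisting by a trivial line bundle does not change the cone. By (1) and Lemma 1, property (V) therefore holds once $f$ and $g$ are replaced by $f-o_f$ and $g-o_g$.

*Step 4: comparison.* Let $h'\in\mathcal L_W$ have the same polynomial part as $h$, and put $\delta=h-h'$. It is non-localized, satisfies (R), and vanishes at $z=\infty$. By Steps 1–3 its coefficients lie in $\mathfrak a(\!(y^{1/r})\!)$.

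The contribution of $o_f$ to $h^X$ begins with $y^{-n_0}\Phi_{-n_0}(w)o_f$. The contribution of $o_g$ to $h^D$ begins with $\Phi_{n_0}(-w)o_g$. The recursion raises the order in $y$, and $\mathfrak m\mathfrak a=0$. So (R), (V) and $(*)$ show that $\delta$ vanishes below the first non-zero contribution. At that order it equals the principal part of the contribution at $z=0$.

In case (a), $o_f=0$. The coefficient of $y^0$ in $\delta$ vanishes on $X$, and on $D$ it is the principal part of $\Phi_{n_0}(-w)o_g$. If $n_0>0$, its leading term as $\xi\to\infty$ is $(-\xi)^{-\lceil n_0\rceil}o_g$. Since it is polynomial in $\xi$, we get $o_g=0$. If $n_0=0$, the gluing condition makes $o_g$ divisible by $\xi-u$, so again $o_g=0$.

In case (b), $o_g=0$. The principal part of $\Phi_{-n_0}(w)o_f$ is polynomial in $\xi$, which forces $o_f=0$ in the same way. ∎

### 6.2. Stratified Points

Let $D_i$ be smooth invariant divisors with simple normal crossings, and put $X_I=\bigcap_{i\in I}D_i$. Let $\Lambda$ be multigraded, with $Q^d$ of weight $(D_i\cdot d)_i$.

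A *stratified point* is a family $f^I\in\mathcal L_{X_I}(\Lambda)$, adapted to every $\mathcal O(D_i)$, in which $f^I$ and $f^{I\cup i}$ are matched for the $i$th grading whenever $i\notin I$. For a weight $n$ put $I(n)=\{i:n_i<0\}$. The *input* of a stratified point is the collection of polynomial parts $[f_n^{I(n)}]_+$.

**Theorem 11.** *Every adapted input congruent to $z$ modulo $\mathfrak m$ comes from a unique stratified point.*

*Proof.* Fix $n$ and put $I=I(n)$. By transversality, the matching conditions say exactly that each $f^J_n$ is obtained from $f^I_n$ as follows: restrict to $X_{I\cup J}$, multiply by
$$\prod_{j\in J\setminus I}\Phi_{n_j}(u_j)^{-1}\prod_{i\in I\setminus J}\Phi'_{n_i}(u_i),$$
and push forward to $X_J$.

We may assume that $\Lambda$ is Artinian, and argue by induction on its length. Choose a one-dimensional homogeneous ideal $\mathfrak a$, of weight $n$. Lift the stratified point over $\Lambda/\mathfrak a$ to a matched family with the given input. There is a unique correction of the non-polynomial part of $f_n^{I(n)}$, with coefficients in $\mathfrak a$, that puts $f^{I(n)}$ on its cone. Adjust the other $f^J_n$ accordingly. Proposition 10(a) now puts each $f^{I(n)\cup J}$ on its cone, and Proposition 10(b) does the same for $f^J$. ∎

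### 6.3. Blowing Down

We return to spherical stacks, and grade $\Lambda_X$ by the coordinates $\lambda_i$. Call a stratified point *homogeneous* if each coefficient $f^I_\lambda$ is supported on $\mathbf 1_\lambda$ and has Chen–Ruan degree $1-\kappa(\lambda)+\sum_{i\in I}\lambda_i$.

Let $\widetilde X\to X$ be one of the blow-ups in Lemma 4. Write $Z$ for the centre, $N$ for its normal bundle, $E=\mathbb P(N)$ for the exceptional divisor, and $E_i\subset X$ for the earlier exceptional divisors.

**Theorem 12.** *Let $(\tilde f^I)$ be a homogeneous stratified point on $\widetilde X$, for $E$ and the proper transforms of the $E_i$. Then there is a homogeneous stratified point $(f^I)$ on $X$, for the $E_i$, such that $f^\varnothing$ is obtained from $\tilde f^\varnothing$ by the rules of Definition 5. These rules hold at every fixed point $p$, and for every fixed point $\tilde p$ over it.*

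*Proof.* Write $\tilde f=\tilde f^\varnothing$ and $g=\tilde f^{\{E\}}$. Enlarge $\Omega_{\widetilde X}$ to the set of lattice points in the cone generated by $\Omega_{\widetilde X}$ and $\Omega_X$. This cone is still strictly convex. Write its points as $\beta+e\ell$, with $\beta\in\Omega_X$, and put $y=Q^\ell$. For each $\beta$, the exponent $e$ is bounded below.

Let $W=\mathrm{Bl}_{Z\times0}(X\times\mathbb C)$, with equivariant parameter $\xi$ as before. Its central fibre is the union of $\widetilde X$ and $\widehat E=\mathbb P(N\oplus\mathbb C)$, which meet along $E$. We give these two divisors the weights $e$ and $-e$. Put $\eta=c_1(\mathcal O(1))$, so that $E\subset\widehat E$ has class $\eta+\xi$.

*Step 1: fibre classes.* By homogeneity, the part of $g$ with $\beta=0$ has polynomial part $z$. It is therefore the fibrewise $J$-function
$$g_0=z\sum_{e\in\mathbb N}y^e\prod_\nu\Phi_e(\nu+\eta),$$
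where $\nu$ runs over the Chern roots of $N$. It is matched with the fibrewise $J$-function $\hat g_0$ of $\widehat E$.

On a sector of $Z$, split $N=\bigoplus N_\theta$ by age. For $k\in H_T(IZ)[\xi,z][\mu]$ put
$$
\delta(k)=\sum_{e\ge0}y^e\,k(\eta+ez)\prod_\theta\prod_{\nu\in N_\theta}\Phi_{e-\theta}(\nu+\eta),
$$
with the $e$th term placed on $\mathbb P(N_{\langle e\rangle})$.

This vector is tangent to $\mathcal L_E$ at $g_0$. Indeed, only fibre classes occur, so we may check this over each fixed point of $Z$. The fibre there is a quotient of projective space by a finite abelian group, and hence is toric. For $k$ the identity class of a sector, $\delta(k)$ is the derivative of its extended $I$-function [CCIT15] in an extension variable. The general case follows from (1).

Define $\hat\delta(k)$ in the same way for $N\oplus\mathbb C$. It is tangent at $\hat g_0$ and matched with $\delta(k)$.

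Now take
$$
k(\mu)=a(\mu-ez)\prod_{0\le e'<e}\ \prod_{\nu\in N_{\langle e'\rangle}}(\nu+\mu-e'z).
$$
Then $\delta(k)=y^ea(\eta)+\text{higher terms}$. The leading coefficient of any tangent vector is polynomial in $z$, so it can be cancelled in this way. For a homogeneous vector the process terminates, because $y$ has positive degree. Thus *every adapted homogeneous tangent vector at $g_0$ with exponents $e\ge0$ has the form $\delta(k)$.*

*Step 2: extension to $\widehat E$.* We construct a homogeneous point $\hat g\in\mathcal L_{\widehat E}$ matched with $g$, by induction on the degree of $\beta$. Suppose that this has been done before order $\beta\neq0$. By Theorem 11, extend the result to a homogeneous stratified point $(\hat g',g')$ whose input for $e<0$ is that of $g$.

At order $\beta$, the difference $g-g'$ is a homogeneous tangent vector at $g_0$. It has no terms with $e<0$, so it equals some $\delta(k)$. Adding $(\hat\delta(k),\delta(k))$ at this order completes the induction step.

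*Step 3: extension to $W$.* Apply Theorem 11 to the divisors $\widetilde X$ and $\widehat E$ in $W$. For $e<0$ take the input from $\tilde f$, and for $e>0$ take it from $\hat g$. For $e=0$ the polynomial parts of $\tilde f$ and $\hat g$ agree on $E$, and we glue them by Mayer–Vietoris.

The resulting stratified point is $(h,\tilde f,\hat g,g)$ for some $h\in\mathcal L_W$. Indeed, at each successive monomial $(*)$ identifies the components that carry the input, and (5) identifies the others.

Restrict $h$ to the fibre $X\times1$. This gives a homogeneous point $f\in\mathcal L_X(\Lambda_X)$, since the terms with $e\ne0$ are supported on the central fibre. The value $f_\beta(p)$ can be read at the origin of the proper transform of $p\times\mathbb C$, by setting $\xi=0$. For $p\notin Z$ it is $\tilde f_\beta(p)$. For $p\in Z\subset\widehat E$ it is $k_\beta(0)$, where $k_\beta(-\xi):=\hat g_\beta(p)$. By localization, $k_\beta$ is a rational function.

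*Step 4: interpolation.* The weights $w_i$ are distinct, because $\widetilde X$ has finitely many fixed points. So the line in $\widehat E$ from $\tilde p$ to $p$ is a connected component of the fixed locus of the subtorus $\xi=w$. Localization gives the usual recursion along this line:
$$
\operatorname{Res}_{z=(w-\xi)/c}\hat g_{\beta+c\ell}(\tilde p)=C\cdot\hat g_\beta(p)\big|_{z=(w-\xi)/c}.
$$
The coefficient $C$ depends only on $c$ and the sector, and tangent vectors satisfy the same relation. We can therefore read off $C$ from $\hat\delta(1)$. We have $\hat g_{\beta+c\ell}(\tilde p)=\Phi_c(\xi-w)\,g_{\beta+c\ell}(\tilde p)$, and $g$ does not depend on $\xi$. It follows that
$$
g_{\beta+c\ell}(\tilde p)=k_\beta(cz-w)\prod_i\Phi_{c-\theta_i}(w_i-w). \tag{8}
$$
By (5), the quotient (4) equals $k_\beta(cz-w)$. Its value at $c=w/z$ is $f_\beta(p)$. This also shows that $f_\beta$ is supported on $\mathbf 1_\beta$.

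*Step 5: the other strata.* By Lemma 4, $Z\cap X_I$ has positive codimension in $X_I$. Its series $g_0$ is obtained from the one above by (5), and has the same form. So Steps 1–4 apply to $X_I$ and produce $f^I$ and $k^I_\beta$.

It remains to check (5) for $f^I$ and $f^{I\cup i}$, which we may do at fixed points. Away from $Z$ it is inherited from $\widetilde X$. If $Z\not\subset E_i$ then $\ell_i=0$, and it follows directly from (8).

If $Z\subset E_i$ then $\ell_i=1$, and $u_i(p)$ is one of the normal weights, say $w_i$. Choose $\tilde p$ in the proper transform of $X_{I\cup i}$. The identity
$$\Phi_{\beta_i+c}(w_i-w)=\Phi_{c-\theta_i}(w_i-w)\,\Phi_{\beta_i}(w_i-w+cz)$$
and (8) give $k^I_\beta(\mu)=\Phi_{\beta_i}(w_i+\mu)\,k_\beta^{I\cup i}(\mu)$. Now set $\mu=0$. ∎

## 7. Proof of Theorem 6

By Lemma 4 and Theorem 12, it suffices to treat a toroidal stack $X$, and to construct a homogeneous stratified point for the divisors $D_i$ whose values on closed orbits are given by (3).

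For $s\in S$, let $\varepsilon_s$ be the extended degree with $d=0$, $\lambda_s=1$, and $\lambda_{s'}=0$ for $s'\neq s$. Its negative coordinates span a cone $\sigma(s)$, and $\mathbf 1_{\varepsilon_s}$ restricts to a copy of $X_{\sigma(s)}$. Let $(f^I)$ be the stratified point with input
$$z+\sum_{s\in S}Q^{\varepsilon_s}\mathbf 1_{\varepsilon_s}.$$
It is homogeneous, by the induction in Theorem 11 together with Riemann–Roch and the virtual dimension formula.

Stabilizers act trivially along orbits, so the age of $\mathbf 1_\lambda$ in $X_I$ is $\sum_{i\in\partial\setminus I}\langle-\lambda_i\rangle$. Hence, without the age shift,
$$
\deg f^I_\lambda=1-\sum_{i\in\partial\setminus I}\lceil\lambda_i\rceil-\sum_{D\in\Delta}\kappa_D\lambda_D-\sum_{s\in S}\lambda_s. \tag{9}
$$
If $f^I_\lambda\neq0$, then $\lambda_D$ and $\lambda_s$ lie in $\mathbb N$. So does $\lambda_i$ whenever $D_i$ misses $X_I$, by adaptedness and (5).

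### 7.1. Restriction to Closed Orbits

Let $\sigma$ be top-dimensional. Then $f^\sigma$ is supported on $\Omega_\sigma$. A polynomial class of negative degree vanishes, so (9) gives
$$
[f^\sigma]_+=z+\sum_{a\notin\sigma}c_\sigma(a)\,Q^{\varepsilon_{\sigma,a}}\mathbf 1_{\varepsilon_{\sigma,a}},
$$
with constants $c_\sigma(a)\in\mathbb C$ that vanish when $\kappa_a\ge2$.

The genus-zero invariants of a product of root gerbes are computed in [AJT]. They vanish unless the monodromies satisfy the Riemann–Roch congruences. When the congruences hold, they equal the invariants of the base divided by the order of the band. By Lemma 3(a), therefore,
$$
f^\sigma=z\sum_{d,\,(k_a)}Q^\lambda J_d\prod_{a\notin\sigma}\frac{c_\sigma(a)^{k_a}}{k_a!\,z^{k_a}}\ \mathbf 1_\lambda,\qquad \lambda=d+\sum_ak_a\varepsilon_{\sigma,a}.
$$
By (5), the restriction of $f^\varnothing_\lambda$ to $X_\sigma$ is $f_\lambda^\sigma\prod_{i\in\sigma}\Phi_{\lambda_i}(u_i)$. Formula (3) is thus a consequence of the following.

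**Proposition 13.** *We have $c_\sigma(a)=1$ for $a\in(\partial\setminus\sigma)\sqcup S$, and $c_\sigma(D)=m_D$ for $D\in\Delta$.*

We compute these constants non-equivariantly, on the fibres $R$ of Lemma 3.

### 7.2. Interior Walls

Let $\sigma=\tau\cup\{j\}$ and $\sigma'=\tau\cup\{j'\}$ be adjacent. The points $f^\tau$, $f^\sigma$ and $f^{\sigma'}$ are defined over the subring where $\lambda_a\in\mathbb N$ for all $a\notin\sigma\cup\sigma'$. In this subring, set to zero the monomials with
$$\sum_{a\notin\sigma\cup\sigma'}\kappa_a\lambda_a\ge2 .$$
By Lemma 3, only curves in fibres survive. Restriction to $R$ therefore gives a stratified point for $R$ and its two boundary points.

For each $a\notin\sigma\cup\sigma'$ with $\kappa_a=1$, let $\varepsilon_a$ be whichever of $\varepsilon_{\sigma,a}$ and $\varepsilon_{\sigma',a}$ has non-positive $j$th and $j'$th coordinates. By (9), the input on $R$ is
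$$z+\sum_ac_aQ^{\varepsilon_a}\mathbf 1_{\varepsilon_a},\qquad c_a\in\mathbb C.$$
Each non-zero term specifies a sector and a compatible contact order, and hence a twisted arc in $R$.

Consider the toric $I$-function of $R$ extended by these arcs, with extension variables $c_aQ^{\varepsilon_a}$. Consider also its restrictions to the two boundary points, with the factors $\Phi_{\lambda_j}(u_j)$ and $\Phi_{\lambda_{j'}}(u_{j'})$ respectively removed. All three lie on their cones by [CCIT15]. They are matched, and they have the input displayed above. By Theorem 11 they form our stratified point. Reading off coefficients gives
$$
c_\sigma(j')=c_{\sigma'}(j)=1,\qquad c_\sigma(a)=c_{\sigma'}(a)=c_a.
$$

Since $|\Sigma|$ is convex, any two top-dimensional cones are joined by a chain of adjacent ones. Follow such a chain from $\sigma$ until it first reaches a cone containing $i$. This gives $c_\sigma(i)=1$. By the choice of input, $c_\sigma(s)=1$ when $\sigma\supset\sigma(s)$, and hence for every $\sigma$. Finally, $c_\sigma(D)$ is independent of $\sigma$.

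### 7.3. Boundary Walls

Let $D$ have type $a$ or $2a$, and let $\alpha$ move it. Write $\Delta(\alpha)$ for the set of colors moved by $\alpha$, and take $\tau=\sigma\setminus\{j\}$ as in Lemma 3(c).

Work in the subring where $\lambda_a\in\mathbb N$ for all $a\notin\sigma$. Set to zero every monomial except $1$ and the $Q^{\varepsilon_{\sigma,D'}}$ with $D'\in\Delta(\alpha)$. Again only curves in fibres survive. The remaining non-constant monomials have $\lambda_j>0$, so (9) shows that $f^\tau|_R$ is the small $J$-function of $R$.

The stack $R$ is a smooth divisor, of class $bu_j$, in a projective toric stack $R'$. This is the quotient by $K_R$ of $\{v_1\ne0,\ (v_2,x)\neq0\}$ in type $a$, and of $\{(v,x)\ne0\}$ in type $2a$. The divisor $R$ is nef. So by Theorem 11, the non-extended toric $I$-function of $R'$ is matched with a point of $\mathcal L_R$, namely
$$
z\sum_\lambda Q^\lambda\,\frac{\Phi_{\lambda_j}(u_j)}{\Phi_{b\lambda_j}(bu_j)}\prod_{D'\in\Delta(\alpha)}\Phi_{\lambda_{D'}}(D')^{m_{D'}+1}\ \mathbf 1_\lambda,\qquad b\lambda_j=\sum_{D'\in\Delta(\alpha)}m_{D'}\lambda_{D'} .
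$$
Terms with some $\lambda_{D'}\notin\mathbb N$ vanish on $R$. The other terms with $\lambda\neq0$ have negative degree. This series is therefore the small $J$-function of $R$.

Restrict it to the boundary of $R$ and divide by $\Phi_{\lambda_j}(u_j)$. The coefficient of $Q^{\varepsilon_{\sigma,D}}$ in $f^\sigma$ restricts there to
$$
\frac{z\prod_{a=1}^{m_D}(bu_j+az)}{(D+z)^{m_D+1}}\ \mathbf 1_{\varepsilon_{\sigma,D}} .
$$
Its polynomial part gives $c_\sigma(D)=m_D!=m_D$. This proves Proposition 13, and with it Theorem 6. ∎
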